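\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\let\oldparagraph\paragraph
\renewcommand{\paragraph}[1]{\oldparagraph{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ML}{\mathrm{MLev}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\title{How Many Voters Does a Powerful Lie Need?\\ Manipulation Leverage in Finite Electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
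The \emph{manipulation leverage} of a voting rule is the number of extra truthful copies that a voter needs in order to match her best lie. Berker, Conitzer, Hartman, Liu, and Oesterheld proved that no anonymous, onto rule on $m$ candidates keeps this number below $m-2$ over all electorate sizes, so Borda Count is optimal. Their proof passes to a limit and does not say how many voters are needed. They also asked whether leverage can grow sublinearly with the electorate when candidates far outnumber voters.

We give an elementary proof of a finite version of their theorem. Every anonymous, unanimous rule has leverage at least $m-2$ on some electorate of at most $8m^3$ voters, and leverage $\Omega(\min\{m,\sqrt N\})$ on some electorate of at most $N$ voters. We then answer their question negatively for Pareto-efficient rules. If $N\ge 8$ and $m$ is large enough in terms of $N$, the best leverage that such a rule can guarantee for all electorates of at most $N$ voters is exactly $\lfloor (N+1)/3\rfloor$.
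\end{abstract}

\section{Introduction}

Bob has been asked to choose the voting rule for his book club. He would like its members to find it more useful to bring along a few like-minded friends than to lie. He has read that no rule can do better than Borda Count in this respect~\cite{BCHLO26}, and this is bad news: the club has a very long list of books, and under Borda Count a lie can be worth nearly one friend per book.

Then Bob looks at the proof. It multiplies every election by larger and larger factorials, whereas his club meets in a living room. Perhaps the impossibility concerns only electorates that he will never see. \emph{Could a rule designed for small electorates do much better?}

\subsection{How Many Voters Does a Powerful Lie Need?}

Write $\ML_n(f)$ for the manipulation leverage of a rule $f$ on $n$-voter elections (Definition~\ref{def:lev}). For $m$ candidates and at most $N$ voters, the best guarantee available to Bob is
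\[
\Opt(N,m)=\min_f\ \max_{n\le N}\ML_n(f),
\]
where $f$ ranges over anonymous, Pareto-efficient rules. The results of Berker et al.~\cite{BCHLO26} on Borda Count and Plurality give $\Opt(N,m)\le\min\{m-2,\lceil (N-1)/2\rceil\}$. Their universal lower bound covers every anonymous, onto rule, but it gives no explicit bound for any finite $N$.

\subsection{Our Contributions}

\paragraph{A Universal Lower Bound for Polynomial Electorates}
We show that the full bound $m-2$ already holds with polynomially many voters.

\begin{informal}[Informal statement of Theorem~\ref{thm:finite}]
Every anonymous, unanimous rule has $\ML_n\ge m-2$ for some $n\le 8m^3$. For every $\lambda\le (m-1)/2$, it has $\ML_n\ge\lambda$ for some $n\le 8\lambda^2+4\lambda$.
\end{informal}

The formal statement assumes only that the rule is anonymous and onto, so it contains the theorem of~\cite{BCHLO26}. The proof turns one cyclic profile into an oppositely oriented one while tracking the winner, and then counts. It uses no limits, topology, or differentiation.

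\paragraph{No Sublinear Leverage}
Berker et al.\ ask for rules whose leverage is sublinear in $n$, for example at most $\sqrt n$, with applications where $m\gg n$ in mind~\cite[Section~7(b)]{BCHLO26}. For fixed $m$ Borda Count already qualifies, so the issue is whether such a bound can hold independently of $m$. For Pareto-efficient rules it cannot, and we find the exact threshold.

\begin{informal}[Informal statement of Corollary~\ref{cor:exact}]
If $N\ge8$ and $m$ is sufficiently large in terms of $N$, then $\Opt(N,m)=\lfloor (N+1)/3\rfloor$.
\end{informal}

The upper bound comes from a new rule that improves on Plurality by a factor of about $3/2$.

\paragraph{Key Takeaways}
Table~\ref{tab:summary} collects the bounds. The optimum is now known exactly when either voters or candidates are plentiful, and up to a constant factor whenever $N\ge m^2$. In the remaining range a gap persists; see Section~\ref{sec:future}.

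\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Range & Lower bound & Upper bound\\
\midrule
$N\ge 8m^3$ & $m-2$ & $m-2$ \ \cite{BCHLO26}\\
$N\ge 8$, $m\ge m_0(N)$ & $\lfloor (N+1)/3\rfloor$ & $\lfloor (N+1)/3\rfloor$\\
All $N,m$ & $\min\{\lfloor\frac{m-1}2\rfloor,\lfloor\sqrt{N/8}-\frac14\rfloor\}$ & $\min\{m-2,\lfloor (N+1)/3\rfloor\}$\\
\bottomrule
\end{tabular}
\caption{Bounds on $\Opt(N,m)$. The lower bounds in the first and last rows need only unanimity in place of Pareto efficiency.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

\paragraph{Manipulation Leverage}
The closest work is~\cite{BCHLO26}, which introduces the measure and proves the bound $m-2$ as a quantitative form of the Gibbard--Satterthwaite theorem~\cite{Gib73,Sat75}. We take several ingredients from its Section~6: the exchange of blocks of votes (Lemma~\ref{lem:exchange}), the two families of cyclic rankings, the fact that a cyclic profile elects one of its top choices (reproved here for small profiles), and the idea of compressing cyclic blocks in a careful order. That proof goes on to use Sperner's lemma and Rademacher's theorem. Our new steps are to interleave compressions with expansions of the opposite orientation, and to finish with a count in the spirit of Young's inequality for inverse functions.

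\paragraph{Participation and Ramsey Theory}
Tracking a winner while groups of voters join and leave goes back to Moulin's no-show paradox~\cite{Mou88}. The number of voters needed for that paradox and for a related one is studied in~\cite{BGP17,Pet17}. Our Lemma~\ref{lem:trans} rests on a Condorcet cycle, as does the linear bound for biranking-majority-consistent rules in~\cite{BCHLO26}. We assume no majority axiom, and obtain the structure we need from the Ne\v set\v ril--R\"odl theorem~\cite{NR77,NR83}.

\section{Preliminaries}

\paragraph{Profiles and Rules}
There are $m\ge3$ candidates. A \emph{ranking} $r$ is a strict linear order on them, with first element $\tp r$. We write $a\succeq_r b$ if $a=b$ or $r$ places $a$ above $b$. All our rules are \emph{anonymous}, so a \emph{profile} $P$ is a multiset of $|P|$ rankings, and $P+tr$ denotes $P$ with $t$ more copies of $r$. A \emph{rule} $f$ assigns one winner to every nonempty profile. It is \emph{onto} if every candidate wins somewhere, and \emph{unanimous} if a candidate ranked first by everybody always wins. It is \emph{Pareto-efficient} if it never elects a \emph{dominated} candidate, meaning one that all voters rank below the same other candidate. Each of these properties implies the previous one.

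\begin{definition}[Manipulation Leverage~\cite{BCHLO26}]\label{def:lev}
$\ML_n(f)$ is the least $K\ge0$ such that
\begin{equation}\label{eq:asp}
f(P+tr)\succeq_r f(P+s)
\end{equation}
for all profiles $P$ with $|P|=n-1$, all rankings $r,s$, and all integers $t\ge K+1$. If there is no such $K$, it is $\infty$.
\end{definition}

Here $r$ is the voter's true ranking and $s$ is her lie. For an integer $\lambda\ge1$, we call $f$ \emph{$\lambda$-safe on $[n_0,N]$} if $\ML_n(f)<\lambda$ for all $n_0\le n\le N$. That is, \eqref{eq:asp} holds whenever $t\ge\lambda$ and $n_0\le|P+s|\le N$.

\begin{lemma}[Exchange~\cite{BCHLO26}]\label{lem:exchange}
Let $f$ be $\lambda$-safe on $[n_0,N]$, let $S$ be a nonempty profile, and let $t\ge\lambda|S|$. If $|P+S|\ge n_0$ and $|P+tr|\le N$, then $f(P+tr)\succeq_r f(P+S)$.
\end{lemma}
\begin{proof}
Replace the votes of $S$ one at a time, each by at least $\lambda$ copies of $r$, using $t$ copies in all. Every profile on the way has size in $[n_0,N]$, so \eqref{eq:asp} applies at each step.
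\end{proof}

Thus \emph{expanding} $S$ into a block of copies of $r$ moves the winner weakly up in $r$. \emph{Compressing} the block into $S$ moves the winner weakly down in $r$.

\section{A Universal Lower Bound for Polynomial Electorates}

\begin{theorem}\label{thm:finite}
Let $f$ be an anonymous rule. Suppose that every candidate wins on some profile with between $n_0$ and $u$ votes, where $1\le n_0\le u$ and $u\ge2$.
\begin{enumerate}
\item[(a)] $\ML_n(f)\ge m-2$ for some $n\in[n_0,\,4um^3]$.
\item[(b)] For every integer $1\le\lambda\le(m-1)/2$, we have $\ML_n(f)\ge\lambda$ for some $n\in[n_0,\,2u\lambda(2\lambda+1)]$.
\end{enumerate}
\end{theorem}

Every onto rule satisfies the hypothesis for some $u$, so (a) implies the universal lower bound of~\cite{BCHLO26}. A unanimous rule satisfies it for any $n_0=u\ge2$. Hence its leverage reaches $m-2$ in \emph{every} interval $[u,4um^3]$, and $u=2$ gives the bounds in the introduction. An interval cannot be replaced by a single electorate size (Proposition~\ref{prop:single}).

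Until the final steps of the proof, fix $f,n_0,u$ as in the theorem, and assume that $f$ is $\lambda$-safe on $[n_0,N]$.

\paragraph{Cyclic profiles}
Name the candidates $0,\dots,m-1$, with arithmetic modulo $m$, and define
\[
r_h:\ h\succ h+1\succ\dots\succ h-1,\qquad\qquad
\ell_h:\ h\succ h-1\succ\dots\succ h+1 .
\]
For a vector $x$ of nonnegative integers, put $x\cR=\sum_h x_hr_h$, $x\cL=\sum_hx_h\ell_h$, and $|x|=\sum_hx_h$. Call $x$ \emph{admissible} if it is nonzero and all its entries are multiples of $\lambda u$. Rotating the names of the candidates preserves each of the two families, and the reflection $h\mapsto-h$ swaps them. Our assumptions on $f$ do not depend on the names.

\begin{lemma}[Support]\label{lem:support}
If $x$ is admissible and $|x|\le N$, then $f(x\cR)$ and $f(x\cL)$ belong to $\supp x$.
\end{lemma}
\begin{proof}
By reflection and rotation, it suffices to show that $x_0=0$ implies $f(x\cR)\ne0$. Let $h_1>\dots>h_p\ge1$ be the support of $x$. Take a profile with between $n_0$ and $u$ votes that elects $h_1$, and expand all of it into $x_{h_1}+p-1$ copies of $r_{h_1}$. By Lemma~\ref{lem:exchange}, the winner is still $h_1$.

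For $i=2,\dots,p$ in turn, expand one of the $p-1$ spare copies into $x_{h_i}$ copies of $r_{h_i}$. The set $\{h_i,h_i+1,\dots,h_1\}$ is a top segment of $r_{h_i}$, and by induction it contains the winner before the step. It therefore contains the winner after the step. All sizes lie in $[n_0,|x|]$, and the process ends at $x\cR$ with a winner other than $0$.
\end{proof}

\paragraph{Reversing a cycle}
The next lemma is the core of the proof. It compares the two orientations directly.

\begin{lemma}[Sweep]\label{lem:sweep}
Let $A$ be a set of candidates with $2\le|A|\le2\lambda+1$. Let $a\in A$, and let $b$ be the element of $A$ that cyclically precedes $a$. Let $x,y$ be admissible vectors supported in $A$, with $x_a,y_b>0$ and $|x|+|y|\le N$. If
\begin{equation}\label{eq:budget}
|x|-x_a\ge\lambda y_b\qquad\text{and}\qquad |y|-y_b\ge\lambda x_a,
\end{equation}
then $f(x\cR)=a$ and $f(y\cL)=b$ cannot both hold.
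\end{lemma}
\begin{proof}
Rotate so that $a=0$. Then $A\subseteq\{0,\dots,b\}$. For each $h\ne0$ in $\supp x$, choose an integer $v_h$ with $1\le v_h\le x_h/\lambda$, in such a way that $\sum v_h=y_b$. This is possible because there are at most $2\lambda\le\lambda u\le y_b$ such indices, and the upper limits are integers summing to at least $y_b$ by~\eqref{eq:budget}. Likewise, for each $h\ne b$ in $\supp y$, choose an integer $w_h$ with $1\le w_h\le y_h/\lambda$ and $\sum w_h=x_0$.

Suppose that $f(x\cR)=0$. Starting from $x\cR$, perform the following two operations for $h=0,1,\dots,b$ in turn.
\begin{enumerate}
\item[(i)] If $h>0$ and $x_h>0$, compress the $x_h$ copies of $r_h$ into $v_h$ copies of $\ell_b$.
\item[(ii)] If $h<b$ and $y_h>0$, expand $w_h$ copies of $r_0$ into $y_h$ copies of $\ell_h$.
\end{enumerate}
The final profile is $y\cL$. Every profile on the way has at most $|x|+|y|\le N$ votes. It also has at least $x_0\ge n_0$ votes, since copies of $r_0$ are only ever expanded. So Lemma~\ref{lem:exchange} applies throughout.

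We claim that the winner lies in $\{0,\dots,h\}$ after stage $h$, for each $h<b$. Stage $0$ preserves the winner $0$, since $\tp\ell_0=0$. Before a stage $h\ge1$, the winner lies in $\{0,\dots,h-1\}$. This set is a \emph{bottom} segment of $r_h$, and (i) moves the winner weakly down in $r_h$, so the winner stays in it. The set $\{0,\dots,h\}$ is a \emph{top} segment of $\ell_h$, and (ii) moves the winner weakly up in $\ell_h$. This proves the claim. Stage $b$ has no operation (ii), so $f(y\cL)\in\{0,\dots,b-1\}$.
\end{proof}

\paragraph{Counting victories}
We now look for two profiles that satisfy~\eqref{eq:budget}. We produce many pairs to choose from by repeatedly taking votes away from the current winner.

\begin{proposition}\label{prop:count}
Let $2\le k\le\min\{m,2\lambda+1\}$ and $I\ge1$ be integers with $2\lambda ukI\le N$. Then
\begin{equation}\label{eq:count}
\lambda k\le\Bigl(\lambda+\frac12+\frac{\lambda-1}{I}\Bigr)^2 .
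\end{equation}
Moreover, if $I=1$, then $k\le2\lambda$.
\end{proposition}
\begin{proof}
Let $A=\{0,\dots,k-1\}$. A \emph{unit} of $a\in A$ consists of $\lambda u$ copies of $r_a$. Start with $I$ units of every $a\in A$, and repeatedly delete one unit of the current winner. By Lemma~\ref{lem:support}, this continues until nothing is left. So for each $a\in A$ and $1\le i\le I$, there is exactly one moment at which $a$ wins while having $i$ units. Let $d(a,i)$ be the number of units of the other candidates at that moment. Define $d'(a,i)$ in the same way with $\ell_a$ in place of $r_a$.

Let $b$ cyclically precede $a$ in $A$, and let $1\le i,j\le I$. Lemma~\ref{lem:sweep}, applied to the profiles at the moments $(a,i)$ and $(b,j)$ of the two processes, gives
\[
d(a,i)<\lambda j\qquad\text{or}\qquad d'(b,j)<\lambda i .
\]
Let $Z$ be the number of triples $(a,i,j)$ with $d(a,i)<\lambda j$, and define $Z'$ likewise from $d'$. Since $a\mapsto b$ is a bijection of $A$,
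\begin{equation}\label{eq:cover}
kI^2\le Z+Z'.
\end{equation}
If $I=1$, then $d$ and $d'$ take each of the values $0,\dots,k-1$ once. Hence $Z,Z'\le\lambda$, and $k\le2\lambda$.

For general $I$, put $M=\lambda I+\lambda-1$. A deletion with value $d$ contributes $\max\{0,I-\lfloor d/\lambda\rfloor\}$ to $Z$, which is at most $\max\{0,M-d\}/\lambda$. Let $E$ be the set of units whose deletion has $d<M$, and let $e=|E|$. For any two units in $E$ that belong to different candidates, the one deleted later is counted in the value $d$ of the one deleted earlier. No candidate has more than $I$ units, so $\sum_E d\ge e(e-I)/2$. Therefore
\[
\lambda Z\ \le\ eM-\frac{e(e-I)}2\ =\ e\Bigl(M+\frac I2\Bigr)-\frac{e^2}2\ \le\ \frac12\Bigl(M+\frac I2\Bigr)^2 .
\]
The same bound holds for $Z'$. Now \eqref{eq:cover} gives $\lambda kI^2\le(M+I/2)^2$, which is~\eqref{eq:count}.
\end{proof}

\paragraph{Final steps}
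It remains to choose $k$ and $I$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If (a) fails, then $f$ is $\lambda$-safe on $[n_0,4um^3]$ for $\lambda=m-2$. Take $k=m=\lambda+2$ and $I=2\lambda$, so that $2\lambda ukI\le4um^3$. Inequality~\eqref{eq:count} becomes
\[
\lambda(\lambda+2)\le\Bigl(\lambda+1-\frac1{2\lambda}\Bigr)^2=\lambda(\lambda+2)-\frac1\lambda+\frac1{4\lambda^2},
\]
which is false. If (b) fails, then Proposition~\ref{prop:count} with $k=2\lambda+1$ and $I=1$ gives $2\lambda+1\le2\lambda$.
\end{proof}

\begin{remark}\label{rem:interp}
The two parts can be interpolated. Let $(m-1)/2\le\lambda\le m-2$ and $g=m-1-\lambda$, so $1\le g\le\lambda$. Take $k=m$ and $I=\lceil4\lambda/g\rceil\le5\lambda/g$. The right side of~\eqref{eq:count} is then at most
\[
\lambda^2+\lambda+\frac{g(\lambda-1)}2+\Bigl(\frac12+\frac g4\Bigr)^2\le\lambda^2+\lambda+\frac{9g\lambda}{16}<\lambda m .
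\]
So $\ML_n(f)\ge\lambda$ for some $n\le10um\lambda^2/g$. For unanimous rules, $O(m^2/\varepsilon)$ voters therefore suffice to force leverage $(1-\varepsilon)m-2$.
\end{remark}

\section{A Linear Lower Bound with Many Candidates}

We now keep the electorate small and let the number of candidates grow.

\begin{theorem}\label{thm:linear}
For every integer $\lambda\ge3$ there is an $m_0$ such that, if $m\ge m_0$, every anonymous, Pareto-efficient rule $f$ has $\ML_n(f)\ge\lambda$ for some $n\in[2\lambda,3\lambda-1]$.
\end{theorem}

In particular, if a bound $h(n)$ on $\ML_n$ can be met by such rules for every $m$, then $h(n)>n/3$ for infinitely many $n$.

The proof has two parts. We first use Ramsey theory to find a long cyclic family of rankings whose head-to-head contests come out in a prescribed way. We then show that these results survive as votes for an outsider are added one at a time, up to a point at which they cannot hold.

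\paragraph{Rings}
A \emph{ring} consists of distinct candidates $c_0,\dots,c_L$ and rankings $\rho_0,\dots,\rho_L$ with two properties.
\begin{enumerate}
\item[(R1)] $\tp\rho_i=c_i$, and $\rho_i$ orders the ring as $c_i\succ c_{i+1}\succ\dots\succ c_{i+L}$, with indices modulo $L+1$.
\item[(R2)] For every nonempty $J\subseteq\{0,\dots,L\}$, each candidate outside $\{c_i:i\in J\}$ is dominated in $\sum_{i\in J}\rho_i$.
\end{enumerate}
Candidates outside the ring may be interspersed among the $c_i$. By (R2), a Pareto-efficient rule elects some voter's top choice on every profile made of the $\rho_i$.

We use the following classical result. A relational structure is \emph{irreducible} if every two distinct vertices occur together in a tuple of some relation. Copies of ordered structures are induced and order-preserving.

\begin{theorem}[Ne\v set\v ril--R\"odl~\cite{NR77,NR83}; see also~{\cite[Theorem~2.9]{HK25}}]\label{thm:NR}
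Fix a finite relational language and a family $\mathcal F$ of finite irreducible structures. Let $\mathcal K$ consist of the finite structures with no induced substructure isomorphic to a member of $\mathcal F$, equipped with arbitrary linear orders. For all $\mathbf A,\mathbf B\in\mathcal K$ and $q\ge1$, there is a $\mathbf C\in\mathcal K$ such that, for every $q$-coloring of the copies of $\mathbf A$ in $\mathbf C$, some copy of $\mathbf B$ has all its copies of $\mathbf A$ in one color.
\end{theorem}

\begin{lemma}[A ring with prescribed winners]\label{lem:ring}
For all $\lambda\ge1$ and $L\ge2$ there is an $m_0$ such that, if $m\ge m_0$, every anonymous, Pareto-efficient rule $f$ admits a ring with
\begin{equation}\label{eq:ring}
f\bigl((\lambda+1)(\rho_i+\rho_k)\bigr)=c_i\quad(1\le i<k\le L),\qquad\quad f\bigl(\lambda(\rho_0+\rho_1)\bigr)=c_0 .
\end{equation}
\end{lemma}
\begin{proof}
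By Ramsey's theorem, choose $T$ so that every $4$-coloring of the pairs from $\{1,\dots,T\}$ has a monochromatic set of size $L(L+1)$.

\emph{The class of structures.} Consider graphs in which each edge carries two distinct labels from $\{1,\dots,T\}$, one at each end. Encode them with one binary relation for each pair of labels $p>q$. Call a clique \emph{cyclic} if its vertices can be placed on a circle so that, going once around from any vertex $v$, the labels at $v$ of the edges to the other vertices strictly increase. Every subclique of a cyclic clique is cyclic. Let $\mathcal K$ be the class of linearly ordered labeled graphs in which all cliques are cyclic. It is defined by forbidding loops, pairs lying in more than one tuple, and noncyclic cliques. These are irreducible, so Theorem~\ref{thm:NR} applies.

Given a set $X$ of $L(L+1)$ labels and a linear order $\lhd$ on $\{0,\dots,L\}$, define a cyclic clique $\mathbf K(X,\lhd)$ on $\{0,\dots,L\}$, ordered by $\lhd$, as follows. Cut $X$ into $L+1$ consecutive groups of $L$ labels, and give one group to each vertex, with $\lhd$-earlier vertices receiving larger labels. Vertex $i$ puts its labels, in increasing order, on its edges to $i+1,\dots,i+L$ (modulo $L+1$). Every edge then has its larger label at its earlier end. Let $\mathbf B\in\mathcal K$ be the disjoint union of all these cliques, in any order extending theirs.

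Apply Theorem~\ref{thm:NR} repeatedly, once for each isomorphism type of ordered edge in $\mathbf B$. This gives a $\mathbf C\in\mathcal K$ such that every $4$-coloring of its edges has a copy of $\mathbf B$ in which the color of an edge depends only on its pair of labels. Let $m_0$ be the number of vertices of $\mathbf C$.

\emph{The rankings.} Identify the vertices of $\mathbf C$ with distinct candidates. For each vertex $v$, let $\rho_v$ list $v$ first, then its neighbors in order of increasing label at $v$ (breaking ties arbitrarily), and then all other candidates. On any clique containing $v$, the ranking $\rho_v$ follows the circle starting at $v$.

Let $J$ be a nonempty clique and let $g\notin J$ be a candidate. We show that $g$ is dominated in $\sum_{v\in J}\rho_v$. Let $J_g$ be the set of neighbors of $g$ in $J$. If $J_g$ is empty, any member of $J$ dominates $g$. Otherwise, let $c$ be the predecessor of $g$ on the circle of the clique $J_g\cup\{g\}$. Each $v\in J_g$ ranks $c$ above $g$, because it follows that circle. Each $v\in J\setminus J_g$ does so too, because $c$ is its neighbor and $g$ is not. Hence every clique of $\mathbf C$, listed along its circle, is a ring.

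\emph{The coloring.} For an edge $vw$, both $f((\lambda+1)(\rho_v+\rho_w))$ and $f(\lambda(\rho_v+\rho_w))$ therefore lie in $\{v,w\}$. Color the edge with two bits, recording whether the earlier end wins in each of these two profiles. Take a copy of $\mathbf B$ in which the color depends only on the labels. This colors the pairs of labels, with an arbitrary color for any pair that does not occur. Choose a monochromatic set $X$ of size $L(L+1)$. In our copy of $\mathbf B$, all edges of all the cliques $\mathbf K(X,\lhd)$ now have the same two bits.

If the first bit says that the earlier end wins, let $1\lhd2\lhd\dots\lhd L$, and otherwise use the reverse order. If the second bit says that the earlier end wins, place $0$ first in $\lhd$, and otherwise place it last. The copy of $\mathbf K(X,\lhd)$ is a ring satisfying~\eqref{eq:ring}.
\end{proof}

\paragraph{Adding votes for an outsider}
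The outsider is $c_0$. Two consecutive victories can be combined into one that withstands an additional copy of $\rho_0$.

\begin{lemma}[Transitivity with a gain]\label{lem:trans}
Let $f$ be Pareto-efficient and $\lambda$-safe on $[n_0,N]$, and fix a ring. Let $1\le i<k<l\le L$, let $\alpha,\beta,\gamma\ge\lambda$, and let $t\ge0$. Suppose that, for some rankings $s,s'$,
\[
f(\alpha\rho_i+\beta\rho_k+t\rho_0+s)=c_i\qquad\text{and}\qquad f(\beta\rho_k+\gamma\rho_l+t\rho_0+s')=c_k .
\]
Then $f(\alpha\rho_i+\gamma\rho_l+(t+1)\rho_0)=c_i$, provided that these three profiles have sizes in $[n_0,N]$.
\end{lemma}
\begin{proof}
Let $z=f(\alpha\rho_i+\beta\rho_k+\gamma\rho_l+t\rho_0)$. By (R2), $z\in\{c_0,c_i,c_k,c_l\}$. On these four candidates the rankings are
\[
\rho_i:\ c_i\succ c_k\succ c_l\succ c_0,\qquad
\rho_k:\ c_k\succ c_l\succ c_0\succ c_i,\qquad
\rho_l:\ c_l\succ c_0\succ c_i\succ c_k .
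\]
Compressing the $\rho_l$-block into $s$ gives $z\succeq_{\rho_l}c_i$ by~\eqref{eq:asp}. Compressing the $\rho_i$-block into $s'$ gives $z\succeq_{\rho_i}c_k$. Together these force $z=c_i$. Now compress the $\rho_k$-block into one copy of $\rho_0$. The new winner lies in $\{c_0,c_i,c_l\}$ by (R2), and it is weakly below $c_i$ in $\rho_k$. So it is $c_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $L=2^\lambda+1$, and take $m_0$ and a ring from Lemma~\ref{lem:ring}. Suppose that $f$ is $\lambda$-safe on $[2\lambda,3\lambda-1]$. Say that $W(\alpha,\gamma,t)$ \emph{holds at distance $D$} if
\[
f(\alpha\rho_i+\gamma\rho_l+t\rho_0)=c_i\qquad\text{whenever } 1\le i<l\le L\text{ and }l-i\ge D .
\]
By~\eqref{eq:ring}, $W(\lambda+1,\lambda+1,0)$ holds at distance $1$. We apply Lemma~\ref{lem:trans} with the parameters below, using the first row for $t=0,\dots,\lambda-4$ (not at all if $\lambda=3$).
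\begin{center}
\small
\begin{tabular}{lllll}
\toprule
$(\alpha,\beta,\gamma)$ & $t$ & $s,\ s'$ & Premises & Conclusion\\
\midrule
$(\lambda+1,\lambda,\lambda+1)$ & $t$ & $\rho_k,\ \rho_k$ & $W(\lambda+1,\lambda+1,t)$ & $W(\lambda+1,\lambda+1,t+1)$\\
$(\lambda,\lambda+1,\lambda)$ & $\lambda-3$ & $\rho_i,\ \rho_l$ & $W(\lambda+1,\lambda+1,\lambda-3)$ & $W(\lambda,\lambda,\lambda-2)$\\
$(\lambda+1,\lambda,\lambda)$ & $\lambda-3$ & $\rho_k,\ \rho_0$ & $W(\lambda+1,\lambda+1,\lambda-3)$, & $W(\lambda+1,\lambda,\lambda-2)$\\
 & & & $W(\lambda,\lambda,\lambda-2)$ & \\
$(\lambda,\lambda,\lambda)$ & $\lambda-2$ & $\rho_i,\ \rho_k$ & $W(\lambda+1,\lambda,\lambda-2)$ & $W(\lambda,\lambda,\lambda-1)$\\
\bottomrule
\end{tabular}
\end{center}
Every premise and conclusion concerns profiles with size in $[2\lambda,3\lambda-1]$. If the premises of a step hold at distance $D$, then its conclusion holds at distance $2D$, by taking $k=i+D$. There are $\lambda$ steps, so $W(\lambda,\lambda,\lambda-1)$ holds at distance $2^\lambda=L-1$. Compress the $\rho_L$-block into one copy of $\rho_0$. By~\eqref{eq:asp} and~\eqref{eq:ring},
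\[
c_1=f\bigl(\lambda\rho_1+\lambda\rho_L+(\lambda-1)\rho_0\bigr)\ \succeq_{\rho_L}\ f(\lambda\rho_1+\lambda\rho_0)=c_0 .
\]
But $\rho_L$ ranks $c_0$ above $c_1$, a contradiction.
\end{proof}

\section{Rules That Limit the Lower Bounds}

We give two constructions. The first shows that Theorem~\ref{thm:linear} is sharp, and the second explains why our theorems concern intervals of electorate sizes. Both use one observation.

\begin{lemma}[Compromise]\label{lem:comp}
For rankings $r,r'$ and a candidate $c$, there is a $z\in\{\tp r,\tp r',c\}$ that is weakly above both $\tp r'$ and $c$ in $r$, and weakly above both $\tp r$ and $c$ in $r'$.
\end{lemma}
\begin{proof}
If $\tp r'\succeq_r c$, take $z=\tp r'$. Otherwise, if $\tp r\succeq_{r'}c$, take $z=\tp r$. In the remaining case take $z=c$.
\end{proof}

\subsection{Improving on Plurality}

\begin{theorem}\label{thm:upper}
For every $m$ and every $\lambda\ge2$, some anonymous, Pareto-efficient rule is $\lambda$-safe on $[1,3\lambda-2]$.
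\end{theorem}
\begin{proof}
Fix a priority order on all rankings. Call a ranking \emph{heavy} in a profile if it occurs at least $\lambda$ times. Call a profile \emph{exceptional} if it has exactly two heavy rankings $r,r'$ and exactly one ranking $q$ that occurs exactly $\lambda-1$ times. On such a profile, elect a fixed compromise for $r$, $r'$, and $c=\tp q$, as in Lemma~\ref{lem:comp}. On any other profile, elect the top of the first heavy ranking or, if none is heavy, of the first ranking that occurs. The winner is always some voter's top choice, so the rule is Pareto-efficient.

Let $|P|\le3\lambda-3$, $t\ge\lambda$, and $P'=P+tr$. We verify~\eqref{eq:asp}. The profile $P+s$ is too small to be exceptional. If $r$ is the only heavy ranking in $P'$, then $\tp r$ wins in $P'$ and we are done. So assume that some $r'\ne r$ is heavy in $P$.

\textbf{Case 1:} Some $q\ne r$ occurs exactly $\lambda-1$ times in $P$. Then $P$ has at most $\lambda-2$ votes other than copies of $r'$ and $q$. Hence $P'$ is exceptional, and $f(P+s)\in\{\tp r',\tp q\}$. The compromise $f(P')$ is weakly above both of these in $r$.

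\textbf{Case 2:} There is no such $q$. Then $P'$ is not exceptional, and apart from $r$, the profiles $P'$ and $P+s$ have the same heavy rankings. If the first heavy ranking of $P'$ is $r$, then $f(P')=\tp r$. Otherwise it is also the first heavy ranking of $P+s$, and $f(P')=f(P+s)$.
\end{proof}

\begin{corollary}\label{cor:exact}
If $N\ge8m^3$, then $\Opt(N,m)=m-2$. If $N\ge8$ and $m$ is sufficiently large in terms of $N$, then $\Opt(N,m)=\lfloor (N+1)/3\rfloor$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:finite}(a) with $n_0=u=2$, since Borda Count with a fixed tie-breaking order is Pareto-efficient and has leverage at most $m-2$ for every $n$~\cite[Section~4.1]{BCHLO26}. For the second, put $K=\lfloor (N+1)/3\rfloor\ge3$, so that $3K-1\le N\le3K+1$. Apply Theorem~\ref{thm:linear} with $\lambda=K$ and Theorem~\ref{thm:upper} with $\lambda=K+1$.
\end{proof}

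\subsection{A Single Electorate Size Is Not Enough}

\begin{proposition}\label{prop:single}
For every $m$ and every $n\ge2$, some anonymous, unanimous rule has $\ML_n\le1$.
\end{proposition}
\begin{proof}
Fix a default candidate $c$. On a profile of any size in which all voters share a top choice, elect that candidate. On all other profiles with at most $n$ votes, elect $c$. It remains to choose the winner of a profile $P'$ that has no common top choice and has $n-1+t$ votes, where $t\ge2$.

Call $r$ \emph{relevant} if it occurs at least $t$ times in $P'$. We need $f(P')\succeq_r f(P'-tr+s)$ for all relevant $r$ and all $s$. Call a relevant $r$ \emph{special} if the votes in $P'-tr$ share a top choice $a_r$, which necessarily differs from $\tp r$. The outcome $f(P'-tr+s)$ lies in $\{a_r,c\}$ if $r$ is special, and equals $c$ otherwise.

If no ranking is special, elect $c$. If exactly one ranking $r$ is special, elect whichever of $a_r$ and $c$ is higher in $r$. This also satisfies the other relevant rankings, since their top choice is $a_r$. If two rankings $r,r'$ are special, then $a_r=\tp r'$ and $a_{r'}=\tp r$ are distinct, which forces $P'=tr+tr'$. In this case elect the compromise from Lemma~\ref{lem:comp}.
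\end{proof}

\section{Discussion and Future Work}\label{sec:future}

\paragraph{(a) The Middle Range}
The natural remaining question is whether $\Opt(N,m)=\Theta(\min\{N,m\})$ throughout. We have proved this when $N\ge m^2$ and when $m\ge m_0(N)$, but not in between. For $N=m$, our bounds have orders $\sqrt m$ and $m$. The threshold $m_0(N)$ comes from the Ne\v set\v ril--R\"odl theorem and is enormous. Our results therefore leave room for rules whose leverage is sublinear in $N$ and grows very slowly with $m$.

\paragraph{(b) The Threshold for Borda Count}
Borda Count is exactly optimal with $O(m^3)$ voters, and optimal up to a factor $1-\varepsilon-O(1/m)$ with $O(m^2/\varepsilon)$ voters (Remark~\ref{rem:interp}). By Theorem~\ref{thm:upper}, it is not optimal when $N\le3m-8$. We do not know where between these ranges exact optimality begins.

\paragraph{(c) Weaker Assumptions}
We do not know whether a linear lower bound holds with unanimity in place of Pareto efficiency, or whether Proposition~\ref{prop:single} has a Pareto-efficient analogue. The rule of Theorem~\ref{thm:upper} depends on $N$ and treats candidates unequally. It is open whether one rule can have leverage $n/3+O(1)$ for all $n$ at once.

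\paragraph{Conclusion}
The limits on leverage do not depend on astronomically large electorates. If Bob's club has polynomially many members relative to its reading list, he cannot beat Borda Count. If the list is long enough, then under any anonymous, Pareto-efficient rule some lie is worth about a third of the club.

\end{document}
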